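# A short proof of the limit theorem for least squares in the complex fractional Ornstein–Uhlenbeck model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hu and Wang proved that the least squares estimator of the drift of a complex fractional Ornstein–Uhlenbeck process is strongly consistent and asymptotically normal for $1/2\le H<3/4$. Alazemi, Alsenafi, Chen and Zhou extended this to $1/4<H<3/4$. We give a short proof for the whole range. It rests on one $L^2$ estimate, obtained by scaling. It uses no Malliavin calculus, fourth moment theorem, contraction estimates or ergodic theory. We also correct the constants in the original statement.

## 1. Introduction

### The theorem

Let $\zeta=(\beta^1+i\beta^2)/\sqrt2$, where $\beta^1,\beta^2$ are independent fractional Brownian motions with Hurst index $H$. Fix $a>0$, $Z_0\in\mathbb C$, and $\gamma\in\mathbb C$ with $\lambda=\operatorname{Re}\gamma>0$. The equation $dZ_t=-\gamma Z_t\,dt+\sqrt a\,d\zeta_t$ has the solution
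$$Z_t=e^{-\gamma t}Z_0+\sqrt a\int_0^te^{-\gamma(t-s)}\,d\zeta_s .$$
The least squares estimator of $\gamma$ is
$$\hat\gamma_T=\gamma-\sqrt a\,\frac{\int_0^T\bar Z_t\,d\zeta_t}{\int_0^T|Z_t|^2\,dt}.\tag{1}$$
As in [1, 2], the stochastic integral is a Skorokhod integral (an Itô integral when $H=1/2$). Explicitly, it equals $\bar Z_0N_T+\sqrt a\,I_{1,1}(\psi_T)$, where
$$N_T=\int_0^Te^{-\bar\gamma t}\,d\zeta_t,\qquad \psi_T(t,s)=e^{-\bar\gamma(t-s)}\mathbf 1_{\{0\le s\le t\le T\}},$$
and $I_{1,1}$ is the complex double Wiener–Itô integral, recalled in (4) below. We use the version that is continuous in $T$, whose existence is part of the proof. Complex powers are principal values.

**Theorem.** *Let $1/4<H<3/4$ and $\nu=2H-1$. As $T\to\infty$:*

*(i) $\hat\gamma_T\to\gamma$ almost surely.*

*(ii) $\sqrt T(\hat\gamma_T-\gamma)$ converges in law to the centred Gaussian vector $G$ in $\mathbb C=\mathbb R^2$ determined by*
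$$E|G|^2=\rho\,\frac{\operatorname{Re}(\gamma^{-2\nu})}{\lambda},\qquad EG^2=2\nu\rho\,\bar\gamma^{-2\nu-1},\qquad\text{where}\quad \rho=\frac{\lambda^2(1+\sec\pi\nu)}{(\operatorname{Re}(\gamma^{-\nu}))^2}.\tag{2}$$
*For $H=1/2$ the limit is $\mathcal N(0,\lambda\,\mathrm{Id}_2)$.*

For $H\ge1/2$ this is Theorem 1.1 of [1], except that the covariance printed in the arXiv version of [1] contains three slips. Section 4 derives the corrected form of that statement from (2).

### Previous work

Hu and Nualart [3] treated the real-valued model for $H\ge1/2$, and Hu, Nualart and Zhou [4] treated it for general $H$. There the Itô formula reduces the numerator to simpler quantities. In the complex model it does not, because the numerator contains a Lévy area.

Chen, Hu and Wang [1] proved the theorem for $1/2\le H<3/4$, developing a complex fourth moment theorem for the purpose. The widest known range, $1/4<H<3/4$, is due to Alazemi, Alsenafi, Chen and Zhou [2]. They also found closed forms for the limiting moments and showed that the stochastic integral is not defined for $H\le1/4$. Recently Chen, Chen and Liu [5] obtained optimal rates of Gaussian approximation for the numerator from a general theorem on complex Wiener–Itô integrals. We do not consider rates.

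### What is new

The contribution is the proof. It treats $H<1/2$, $H=1/2$ and $H>1/2$ by the same computation, and it replaces each of the four parts of the earlier proofs.

| Task | Proofs in [1, 2] | Here |
|---|---|---|
| Strong law for the numerator | Borel–Cantelli at integer times, Garsia–Rodemich–Rumsey between them | Time inversion (Lemma 2) |
| Limit of the denominator | Ergodicity and the ergodic theorem | The same lemma |
| Limiting covariance | Fourfold integrals split into regions; for $H<1/2$, also a new inner product formula and asymptotic expansions | Fejér's kernel and one beta integral |
| Normality | Complex fourth moment theorem and contraction estimates | Diagonalization and an operator norm bound |

All four follow from estimate (7). It says that, up to a negligible error, the numerator is a quadratic form of white noise with a square integrable symbol.

The general devices are classical. Eigenvalue and norm arguments for Gaussian quadratic forms appear in Grenander and Szegő [6] and Avram [7]. Passing to a quadratic form in white noise is the idea of Bartlett's approximation; see [8]. The Fourier transform is used in [2, 4] to bound contractions, and comparison with the stationary solution is used in [1, 3]. Time inversion is a textbook route to the strong law for Brownian motion.

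We use no result from these papers. Beyond elementary probability and analysis, we need only standard properties of fractional Brownian motion (chiefly (3)), Plancherel's theorem, the spectral theorem for compact self-adjoint operators, and Kolmogorov's continuity theorem. The last says that a process satisfying $E|X_t-X_s|^p\le C|t-s|^{1+\eta}$ on an interval, for some $p,\eta>0$, has a continuous version there.

## 2. Two lemmas on Gaussian quadratic forms

We write $\|\cdot\|$ for the norms of $L^2(\mathbb R)$ and $L^2(\mathbb R^2)$. A kernel $K\in L^2(\mathbb R^2)$ is also an integral operator, with $\|K\|_{\rm op}\le\|K\|$ and adjoint $K^*(x,y)=\overline{K(y,x)}$. Constants $C$ never depend on time variables.

Let $W$ be a complex white noise. This is a centred Gaussian family, complex-linear in $f\in L^2(\mathbb R)$, with
$$E\,W(f)\overline{W(g)}=\int f\bar g,\qquad E\,W(f)W(g)=0.$$
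By Wick's formula for the product of four Gaussian variables, the map
$$Q(f\otimes\bar g)=W(f)\overline{W(g)}-\int f\bar g$$
extends to a linear isometry $Q:L^2(\mathbb R^2)\to L^2(\Omega)$. Since $\overline{Q(K)}=Q(K^*)$,
$$E|Q(K)|^2=\|K\|^2,\qquad E\,Q(K)^2=\iint K(x,y)K(y,x)\,dx\,dy .$$

**Lemma 1.**

*(a) For every $p\ge1$, $E|Q(K)|^p\le C_p\|K\|^p$.*

*(b) Suppose that $\|K_T\|_{\rm op}\to0$, $E|Q(K_T)|^2\to V$ and $E\,Q(K_T)^2\to P$. Then $Q(K_T)$ converges in law to a centred Gaussian vector $F$ with $E|F|^2=V$ and $EF^2=P$.*

*Proof.* If $K=K^*$, the spectral theorem gives $K=\sum\mu_j\,e_j\otimes\bar e_j$ with orthonormal $e_j$ and real $\mu_j$. Hence
$$Q(K)=\sum_j\mu_j(\xi_j-1),\qquad \sum_j\mu_j^2=\|K\|^2,\qquad \max_j|\mu_j|=\|K\|_{\rm op},$$
where the $\xi_j=|W(e_j)|^2$ are independent standard exponential variables. For complex $z$ with $|z|\le1/2$,
$$Ee^{z(\xi_j-1)}=\frac{e^{-z}}{1-z}=\exp\big(z^2/2+O(|z|^3)\big).$$

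(a) If $K=K^*$ and $\|K\|\le1/2$, this formula and Fatou's lemma give $Ee^{\pm Q(K)}\le C$. By homogeneity, (a) holds for self-adjoint $K$. A general $K$ equals $K_1+iK_2$ with $K_1,K_2$ self-adjoint and of norm at most $\|K\|$.

(b) Fix $\theta\in\mathbb C$. Then $\operatorname{Re}(\theta Q(K_T))=Q(L_T)$, where $L_T=(\theta K_T+\bar\theta K_T^*)/2$ is self-adjoint. We have $\|L_T\|_{\rm op}\to0$ and
$$\|L_T\|^2=E\,Q(L_T)^2\to\tfrac12\big(|\theta|^2V+\operatorname{Re}(\theta^2P)\big).$$
For large $T$,
$$Ee^{iQ(L_T)}=\exp\Big(-\tfrac12\|L_T\|^2+O\big(\|L_T\|_{\rm op}\|L_T\|^2\big)\Big).$$
So the characteristic function of $Q(K_T)$ converges to that of $F$. ∎

**Lemma 2.** *Let $0<\varepsilon\le1/2$. Suppose that $K_0=0$ and*
$$\|K_t-K_s\|\le C\big(|t-s|^\varepsilon+|t-s|^{1/2}\big)\qquad(s,t\ge0).$$
*Then $Q(K_t)$ has a continuous version $X_t$, and $X_t/t\to0$ almost surely as $t\to\infty$.*

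*Proof.* By Lemma 1(a) with $p$ large and Kolmogorov's theorem, $Q$ maps any locally Hölder family of kernels to a process with a continuous version. This gives $X$.

Now put $L_t=tK_{1/t}$ and $L_0=0$. Let $0<s<t\le1$ and $\delta=t-s$. Since $1/s-1/t\le\delta/s^2$ and $\delta\le t$,
$$\|L_t-L_s\|\le s\|K_{1/s}-K_{1/t}\|+\delta\|K_{1/t}\|\le C\big(s^{1-2\varepsilon}\delta^\varepsilon+\delta^{1/2}\big)+2C\delta t^{-1/2}\le4C\delta^\varepsilon .$$
The bound also holds for $s=0$, where only the term $\delta\|K_{1/t}\|$ is present. So $Q(L_t)$ has a continuous version on $[0,1]$, which vanishes at $0$. By continuity, this version almost surely equals $tX_{1/t}$ for all $t\in(0,1]$. Let $t\downarrow0$. ∎

## 3. Proof of the theorem

Replacing $Z$ by $Z/\sqrt a$, we may assume $a=1$. The hypothesis on $H$ says that $|\nu|<1/2$.

### Step 1. Fourier representation

Put $\kappa=H\Gamma(2H)$ and
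$$w(x)=\Big(\frac{\kappa\cos(\pi\nu/2)}{\pi}\Big)^{1/2}|x|^{-\nu/2},\qquad D_t(x)=\int_0^te^{isx}\,ds .$$
Note that $D_T(x)=TD_1(Tx)$, $|D_1(x)|\le\min(1,2/|x|)$ and $\|D_T\|^2=2\pi T$.

The spectral representation of fractional Brownian motion (see [9]) is the identity
$$\int_{\mathbb R}D_t\overline{D_s}\,w^2\,dx=\tfrac12\big(t^{2H}+s^{2H}-|t-s|^{2H}\big).\tag{3}$$
We may therefore take $\zeta_t=W(wD_t)$. Then $\int\varphi\,d\zeta=W(w\hat\varphi)$, where $\hat\varphi(x)=\int e^{itx}\varphi(t)\,dt$, and
$$I_{1,1}(\psi)=Q\Big(w(x)w(y)\iint\psi(t,s)\,e^{itx-isy}\,dt\,ds\Big).\tag{4}$$

Formula (4) is the definition of $I_{1,1}$ written in Fourier variables, and it applies whenever the kernel on the right is square integrable. It agrees with the time-domain definition used in [1] for $H\ge1/2$. Indeed, the two agree on step functions. Moreover, if step functions converge to $\psi_T$ boundedly and almost everywhere on $[0,T]^2$, then they converge in the norm of [1] and their Fourier transforms converge pointwise.

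Define
$$v(x)=\frac{w(x)}{\gamma+ix},\qquad h=w\bar v,\qquad Y_t=W(e^{it\,\cdot}\,v),\qquad A_T(x,y)=D_T(x-y)\,w(x)\,\overline{v(y)}.$$
Both $v$ and $h$ lie in $L^2(\mathbb R)$ because $|\nu|<1/2$. Step 2 shows that $A_T\in L^2(\mathbb R^2)$. The identity
$$\int_0^te^{-\gamma(t-s)}e^{isx}\,ds=\frac{e^{itx}-e^{-\gamma t}}{\gamma+ix}$$
gives
$$Z_t=Y_t+e^{-\gamma t}(Z_0-Y_0).\tag{5}$$
In particular we may take $Y$ continuous.

The conjugate identity shows that the kernel in (4) for $\psi_T$ is $A_T-n_T\otimes\bar v$, where $n_T(x)=w(x)\int_0^Te^{(ix-\bar\gamma)t}\,dt$. Since $W(n_T)=N_T$,
$$\int_0^T\bar Z_t\,d\zeta_t=Q(A_T)+R_T,\qquad R_T=(\bar Z_0-\bar Y_0)N_T+E[\bar Y_0N_T].\tag{6}$$

Integration by parts gives $N_T=e^{-\bar\gamma T}\zeta_T+\bar\gamma\int_0^Te^{-\bar\gamma t}\zeta_t\,dt$. Hence
$$\sup_T|N_T|\le C\sum_{k\ge1}e^{-\lambda k}\sup_{t\le k}|\zeta_t|.$$
The right side is in $L^2(\Omega)$, since by self-similarity $\sup_{t\le k}|\zeta_t|$ has $L^2$ norm $Ck^H$. So $T\mapsto R_T$ is almost surely continuous and bounded.

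### Step 2. The estimate

Replace $w(x)$ by $w(y)$ in $A_T$, to obtain
$$B_T(x,y)=D_T(x-y)\,h(y),\qquad \|B_T\|^2=2\pi T\|h\|^2 .$$
We claim that, with $\varepsilon=H-\frac14\in(0,\frac12)$,
$$\|A_T-B_T\|\le CT^{\varepsilon}\qquad\text{for all }T>0.\tag{7}$$

The function $|y|^{1/2-\nu}/|\gamma+iy|^2$ is bounded, so $|v(y)|^2\le C|y|^{-1/2}$. Put $x=y+u$, then substitute $y=uz$, and finally rescale $u$ by $T$. Since $w$ is even and homogeneous,
$$\begin{aligned}\|A_T-B_T\|^2&\le C\int|D_T(u)|^2\int|w(y+u)-w(y)|^2\,|y|^{-1/2}\,dy\,du\\&=C\,T^{\nu+1/2}\int|D_1(u)|^2|u|^{1/2-\nu}\,du\;\int|w(z+1)-w(z)|^2\,|z|^{-1/2}\,dz .\end{aligned}$$
The $u$-integral is finite because $0<1/2-\nu<1$. In the $z$-integral the possible singularities are $|z|^{-1/2}$, $|z|^{-\nu-1/2}$ and $|z+1|^{-\nu}$, all locally integrable. At infinity the integrand is $O(|z|^{-\nu-5/2})$ by the mean value theorem. Since $\nu+1/2=2\varepsilon$, this proves (7).

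### Step 3. Strong consistency

For $s<t$ we have $|D_t-D_s|=|D_{t-s}|$ pointwise. So (7) gives
$$\|A_t-A_s\|=\|A_{t-s}\|\le C\big((t-s)^\varepsilon+(t-s)^{1/2}\big).$$
By Lemma 2 and (6), the numerator in (1) has a continuous version, and it is $o(T)$ almost surely.

For the denominator, integrate the identity $|Y_t|^2-\|v\|^2=Q\big(e^{it(x-y)}v(x)\overline{v(y)}\big)$, whose kernel is $L^2$-continuous in $t$. This gives
$$\int_0^T|Y_t|^2\,dt-T\|v\|^2=Q\Big(\frac{A_T(x,y)}{\gamma+ix}\Big).$$
Since $|\gamma+ix|\ge\lambda$, Lemma 2 applies to these kernels too. Hence $T^{-1}\int_0^T|Y_t|^2\,dt\to\|v\|^2$ almost surely. By (5), $Z-Y\in L^2(0,\infty)$ almost surely, so the triangle inequality in $L^2(0,T)$ yields
$$\frac1T\int_0^T|Z_t|^2\,dt\to\|v\|^2>0\qquad\text{almost surely.}\tag{8}$$
This proves (i).

### Step 4. Asymptotic normality

We apply Lemma 1(b) to $K_T=B_T/\sqrt T$. First, $E|Q(K_T)|^2=2\pi\|h\|^2$. Next,
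$$E\,Q(K_T)^2=\frac1T\iint|D_T(x-y)|^2h(x)h(y)\,dx\,dy=\int|D_1(u)|^2\int h\Big(y+\frac uT\Big)h(y)\,dy\,du .$$
The inner integral is bounded by $\|h\|^2$, and it tends to $\int h^2$ because translation is continuous in $L^2$. By dominated convergence, $E\,Q(K_T)^2\to2\pi\int h^2$.

As an operator, $B_T$ is multiplication by $h$ followed by convolution with $D_T$. The convolution has norm $2\pi$ by Plancherel's theorem. Split $h$ according to whether $|h|\le T^{1/4}$, and use $\|\cdot\|_{\rm op}\le\|\cdot\|$ for the kernel coming from the large values. This gives
$$\|K_T\|_{\rm op}\le2\pi T^{-1/4}+\sqrt{2\pi}\,\big\|h\mathbf 1_{\{|h|>T^{1/4}\}}\big\|\to0 .$$
So $Q(K_T)$ has a Gaussian limit.

By (6) and (7), $T^{-1/2}\int_0^T\bar Z_t\,d\zeta_t-Q(K_T)\to0$ in probability. By (1), (8) and Slutsky's lemma, $\sqrt T(\hat\gamma_T-\gamma)$ converges in law to a centred Gaussian vector $G$ with
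$$E|G|^2=\frac{2\pi\|h\|^2}{\|v\|^4},\qquad EG^2=\frac{2\pi\int h^2}{\|v\|^4}.\tag{9}$$

### Step 5. The constants

For real $s$ with $|s|<1$,
$$\int_0^\infty x^{-s}\Big(\frac1{\gamma+ix}+\frac1{\gamma-ix}\Big)dx=\int_0^\infty\frac{2\gamma\,x^{-s}}{\gamma^2+x^2}\,dx=\frac{\pi\gamma^{-s}}{\cos(\pi s/2)} .$$
This is Euler's beta integral for $\gamma>0$, and it extends analytically to $\operatorname{Re}\gamma>0$. Taking real parts and differentiating in $\gamma$ give, respectively,
$$\int_{\mathbb R}\frac{|x|^{-s}\,dx}{|\gamma+ix|^2}=\frac{\pi\operatorname{Re}(\gamma^{-s})}{\lambda\cos(\pi s/2)},\qquad \int_{\mathbb R}\frac{|x|^{-s}\,dx}{(\gamma+ix)^2}=\frac{\pi s\,\gamma^{-s-1}}{\cos(\pi s/2)} .$$
Take $s=\nu$ and $s=2\nu$, recall that $h=w^2/\overline{(\gamma+ix)}$, and use $2\cos^2(\pi\nu/2)=1+\cos\pi\nu$. We obtain $\|v\|^2=\kappa\operatorname{Re}(\gamma^{-\nu})/\lambda$ and
$$2\pi\|h\|^2=\kappa^2(1+\sec\pi\nu)\frac{\operatorname{Re}(\gamma^{-2\nu})}{\lambda},\qquad 2\pi\int h^2=\kappa^2(1+\sec\pi\nu)\,2\nu\,\bar\gamma^{-2\nu-1}.$$
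Substituting in (9) gives (2). For $\nu=0$ we get $E|G|^2=2\lambda$ and $EG^2=0$, that is, $G\sim\mathcal N(0,\lambda\,\mathrm{Id}_2)$. The theorem is proved. ∎

## 4. Comparison with the constants of Chen, Hu and Wang

This section only translates (2) into the notation of [1]. For $0<\nu<1/2$, the constants printed there are
$$d=\frac{\Gamma(\nu)}{\lambda}\operatorname{Re}(\gamma^{-\nu}),\qquad c+ib=2\Gamma(\nu)^2\,M\Big[\frac1{(y+\gamma)^2}\Big(\frac1{x+y}+\frac1{x+\gamma}\Big)\Big],$$
$$\sigma^2=2\Gamma(\nu)^2\,M\Big[\frac1{(x+y)(x+\bar\gamma)(y+\gamma)}\Big]+\frac{\Gamma(\nu)^2}{\lambda}\big(|\gamma|^{-2\nu}+\operatorname{Re}(\gamma^{-2\nu})\big).$$
Here we have used $\Gamma(\nu)\Gamma(1-\nu)=\pi/\sin\pi\nu$ and the abbreviation
$$M[f]=\frac{\sin^2\pi\nu}{\pi^2}\int_0^\infty\!\!\int_0^\infty(xy)^{-\nu}f(x,y)\,dx\,dy .$$

Euler's integral $\int_0^\infty x^{-s}(x+z)^{-1}dx=\pi z^{-s}/\sin\pi s$ holds for $0<s<1$ and $\operatorname{Re}z>0$. For $z,z'$ in the right half-plane it gives
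$$M\Big[\frac1{(x+z')(y+z)}\Big]=(z')^{-\nu}z^{-\nu},\qquad M\Big[\frac1{(x+y)(y+z)}\Big]=\frac{z^{-2\nu}}{2\cos\pi\nu}.$$
To evaluate $c+ib$, differentiate these two formulas in $z$. To evaluate $\sigma^2$, use
$$\frac{2\lambda}{(x+y)(x+\bar\gamma)(y+\gamma)}=\frac1{(x+y)(y+\gamma)}+\frac1{(x+y)(x+\bar\gamma)}-\frac1{(x+\bar\gamma)(y+\gamma)} .$$
The results are
$$\sigma^2=\Gamma(\nu)^2(1+\sec\pi\nu)\frac{\operatorname{Re}(\gamma^{-2\nu})}{\lambda},\qquad c+ib=\Gamma(\nu)^2(1+\sec\pi\nu)\,2\nu\,\gamma^{-2\nu-1}.$$
Thus (2) says that $E|G|^2=\sigma^2/d^2$ and $EG^2=(c-ib)/d^2$. Equivalently,
$$\sqrt T(\hat\gamma_T-\gamma)\ \xrightarrow{\ \rm law\ }\ \mathcal N\left(0,\ \frac1{2d^2}\begin{pmatrix}\sigma^2+c&-b\\-b&\sigma^2-c\end{pmatrix}\right).$$

This is the statement of [1] with three corrections. Each can be checked independently of our proof.

1. **The printed factor $1/a$ must be removed.** When $Z_0=0$, the process $Z$ is proportional to $\sqrt a$, so (1) does not depend on $a$.
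2. **The printed formula for $c+ib$ should have $\bar\gamma$ in place of $\gamma$.** This accounts for the sign of $b$ above. Indeed, $\psi_T$ is holomorphic in $\bar\gamma$, and hence so is $E\,I_{1,1}(\psi_T)^2$.
3. **For $H=1/2$ the covariance is $\lambda\,\mathrm{Id}_2$, not $\frac{\lambda}{4a}\mathrm{Id}_2$.** With $a=1$, Itô's isometry gives $E|\int_0^T\bar Z_t\,d\zeta_t|^2=E\int_0^T|Z_t|^2dt\sim T/(2\lambda)$, in agreement with $E|G|^2=2\lambda$.

The limiting moments of the numerator found in Step 5 agree with [2, Proposition 1.2]. The covariance matrix displayed in Theorem 1.1 of the arXiv version of [2] agrees with ours after multiplication by $1/2$, the factor in $E(\operatorname{Re}G)^2=\frac12(E|G|^2+\operatorname{Re}EG^2)$.
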